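# Optimal Parameter Prediction in Quantum Key Distribution with a Worst-Case Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a finite data size, the key rate of decoy-state quantum key distribution (QKD) depends strongly on the intensities and on how often each is sent. Neural networks and other learned models predict these parameters quickly. Their accuracy, however, is known only on sampled inputs and only relative to a local search. Here we replace this evidence by a proof for the 4-intensity and 7-intensity measurement-device-independent (MDI) protocols with independent statistical bounds. We show that the logarithm of the finite-size key rate is concave in the logarithms of the intensities and probabilities. This holds in the standard channel model at every loss and data size, for misalignment at least $1/150$ and dark count probability at most $10^{-4}$. For an arbitrary channel it holds once a single auxiliary number is fixed. As a consequence, a fraction $1-\varepsilon$ of the globally optimal rate is reached with $O(\log(1/\varepsilon))$ rate evaluations. For the standard model we also construct a predictor that keeps this fraction on every input in a compact region of positive key rate. Its accuracy is certified by finitely many offline checks. For the 4-intensity protocol its online interpolation takes 30 multiply-adds, compared with 82,800 for the network of Wang and Lo. All results are analytical.

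## I. Background

### A. Parameter Optimization in QKD

Decoy states [1] let Alice and Bob bound the single-photon part of a laser source, and MDI-QKD [2] lets them hand the measurement to an untrusted relay. In a run of finite length, weaker decoys give less biased but noisier estimates, and every pulse spent on estimation is lost to key generation. The best compromise moves with the channel. A mobile terminal or a network controller therefore has to find it repeatedly.

The usual tool is coordinate descent [3,4]. Wang and Lo [5] trained a neural network on its output. They reported a speedup of two to three orders of magnitude while keeping between 95% and 99.99% of the local-search rate. Lu et al. [6] developed a similar network. Later work used random forests, with over 99% of the searched rate [7], and boosted trees [8]; see Ref. [9] for a 2026 survey.

These figures leave two questions open. The first is whether local search finds the global optimum. Xu, Xu and Lo [3] gave evidence that the problem is convex, and Ref. [10] states that the 7-intensity rate has only one local maximum. We know of no proof at finite data size. The question is a real one, since other finite-size analyses do produce several maxima [4,11]. The second question is how a predictor behaves on inputs on which it was never tested.

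In this work we answer both questions. Table I compares the outcome with earlier methods.

**Table I.** Methods of parameter optimization. Operation counts refer to the 4-intensity protocol and exclude the rescaling of inputs and outputs.

| Method | Fraction of rate kept | Established for | Online work |
|---|---|---|---|
| Neural network [5] | 95–99.99% of local search | sampled inputs | 82,800 multiply-adds |
| Random forest [7] | over 99% of search | sampled inputs | tree traversals |
| Theorem 2 | $1-\varepsilon$ of the global optimum | every input with positive rate | $O(\log(1/\varepsilon))$ evaluations |
| Theorem 3 | $1-\varepsilon$ of the global optimum | every input in the tabulated region | 30 multiply-adds |

### B. Log-Convex Functions

We recall a few facts from geometric programming [12]. A positive function of a vector $y$ is *log-convex* if its logarithm is convex. It is *log-concave* if its reciprocal is log-convex. For us $y$ will list the logarithms of the parameters, so every monomial in the parameters is both. We use three rules.

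- **(G1)** Sums, convergent series, products, positive powers and exponentials of log-convex functions are log-convex.
- **(G2)** If $f$ is log-convex, the set $\{f<1\}$ is convex and $1-f$ is log-concave on it.
- **(G3)** If $\ln\Phi(e^{u_1},e^{u_2})$ is convex and nondecreasing in each argument, then $\Phi(f_1,f_2)$ is log-convex whenever $f_1$ and $f_2$ are.

Several other ingredients are also known. The bias of decoy estimates and its dependence on the intensities were studied in Refs. [1,13,14]. The ellipsoid method is classical [15]. Interpolating stored optimizers with an error bound is the idea of approximate multiparametric convex programming [16]. Our contribution is to show that the finite-size key rate has the structure these tools need, in the source parameters and, up to a controlled error, in the channel parameters as well.

Section II analyzes each term of the key rate and defines the predictor. Section III proves the three theorems. Section IV treats applications, and Section V states the limits of the results.

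## II. Methods

### A. The Key Rate as a Function

We describe the 7-intensity protocol [4]. Giving Alice and Bob equal parameters yields the 4-intensity protocol [17].

Alice sends a signal $s_A$ in the Z basis and decoys $\mu_A>\nu_A>\omega=0$ in the X basis. She uses probabilities $P_{s_A},P_{\mu_A},P_{\nu_A}$, and $P_{\omega_A}$ is the remainder. Bob does likewise. As in the search of Refs. [4,10], the decoy ratios are locked:
$$\mu_A/\nu_A=\mu_B/\nu_B=r.$$
Let $y\in\mathbb R^d$ list the logarithms of $s_A,s_B,\nu_A,\nu_B,r$ and of the six free probabilities. Thus $d=11$, or $d=6$ in the symmetric case. We call $y$ *admissible* if all intensities are at most 1, $r>1$, and $P_{\omega_A},P_{\omega_B}>0$. The admissible set is convex.

A channel is specified by its X-basis yields $Y_{nm}$ and error rates $e_{nm}$, and by their Z-basis counterparts. At intensities $(a,b)$, the gain and the error gain are $e^{-a-b}F$ and $e^{-a-b}G$, where
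$$F(a,b)=\sum_{n,m\ge0}Y_{nm}\frac{a^nb^m}{n!\,m!},\qquad G(a,b)=\sum_{n,m\ge0}e_{nm}Y_{nm}\frac{a^nb^m}{n!\,m!}.$$
We write $F^Z,G^Z$ for the Z-basis series at $(s_A,s_B)$. We assume dark counts are present, so that these series are positive, and that $Y_{11}>0$.

As usual in parameter optimization, observed counts are set to their expected values. With $N$ pulses, the count belonging to $H\in\{F,G\}$ is $tH$, where $t=NP_aP_be^{-a-b}$. A count $n$ is assigned a deviation $\Delta(n)$, so $H(a,b)$ carries the *margin*
$$\Delta(tH)/t. \tag{1}$$
We assume that $\ln\Delta(e^u)$ is smooth and convex, with slope in $[0,\tfrac12]$. This covers standard error analysis, $\Delta=\gamma\sqrt n$. It also covers the Chernoff-type deviations $\kappa+\sqrt{2\kappa n+\kappa^2}$ and $\kappa/2+\sqrt{2\kappa n+\kappa^2/4}$ [18]. Different margins may use different $\Delta$.

Put $\mathcal MH(a,b)=H(a,b)-H(a,0)-H(0,b)+H(0,0)$, and let $\mathcal SH(a,b)$ be the sum of the margins of these four terms. With $\nu=(\nu_A,\nu_B)$ and $\mu=(\mu_A,\mu_B)$, the decoy bounds with independent fluctuations are
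$$Y^L=\frac{r\,[\mathcal MF(\nu)-\mathcal SF(\nu)]-r^{-2}[\mathcal MF(\mu)+\mathcal SF(\mu)]}{(r-1)\nu_A\nu_B},\qquad T^U=\frac{\mathcal MG(\nu)+\mathcal SG(\nu)}{\nu_A\nu_B}. \tag{2}$$
They bound $Y_{11}$ and $e_{11}Y_{11}$. The key rate [4] is
$$R=P_{s_A}P_{s_B}e^{-s_A-s_B}\Big\{s_As_BY^L\big[1-h(T^U/Y^L)\big]-f_eF^Zh(G^Z/F^Z)\Big\}, \tag{3}$$
where $h$ is the binary entropy and $f_e$ is the error-correction efficiency. We set $R=0$ if $Y^L\le2T^U$ or if the expression is negative. The maximum over admissible $y$ is $R_{\max}$.

It is convenient to define
$$A=P_{s_A}P_{s_B}s_As_Be^{-s_A-s_B}Y_{11},\quad B=1-\frac{Y^L}{Y_{11}},\quad D=\frac{T^U}{Y_{11}},\quad C=\frac{f_eF^Zh(G^Z/F^Z)}{s_As_BY_{11}}.$$
Then, with the same convention about zero,
$$R=A\,\Psi(B,D,C),\qquad \Psi=(1-B)\Big[1-h\Big(\frac D{1-B}\Big)\Big]-C. \tag{4}$$
Here $\Psi\le1$ is the key per detected single-photon pair, and it is nonincreasing in each argument. The factor $A\le1$ is log-concave. Our task is to show that the three penalties $B,D,C$ are log-convex.

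### B. Decoy-State Bounds and Privacy Amplification

Equation (2) contains terms of both signs. The mixed signs disappear when we look at the error of the estimate.

**Lemma 1.** For every channel, $B$ and $D$ are log-convex in $y$.

*Proof.* Let
$$c_j=\sum_{\substack{n,m\ge1\\ n+m=j+2}}Y_{nm}\frac{\nu_A^{n-1}\nu_B^{m-1}}{n!\,m!},$$
so that $c_0=Y_{11}$. Then $\mathcal MF(\nu)=\nu_A\nu_B\sum_jc_j$ and $\mathcal MF(\mu)=r^2\nu_A\nu_B\sum_jc_jr^j$. Hence $c_j$ enters $Y^L$ with weight $(r-r^j)/(r-1)$. This gives
$$Y_{11}B=\sum_{j\ge2}c_j\,(r+r^2+\dots+r^{j-1})+\frac{\mathcal SF(\nu)+r^{-3}\mathcal SF(\mu)}{(1-1/r)\,\nu_A\nu_B}. \tag{5}$$
Directly from Eq. (2),
$$Y_{11}D=\sum_{n,m\ge1}e_{nm}Y_{nm}\frac{\nu_A^{n-1}\nu_B^{m-1}}{n!\,m!}+\frac{\mathcal SG(\nu)}{\nu_A\nu_B}. \tag{6}$$
Both series have nonnegative coefficients, and so does $1/(1-1/r)=\sum_jr^{-j}$. By (G1), it remains to treat the margins.

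Each $H(a,b)$ is log-convex by (G1). Each $1/t$ is log-convex too, because $e^{a+b}$ is log-convex and $P_\omega$ is log-concave by (G2). Write $\phi(u)=\ln\Delta(e^u)$, $u_1=\ln H$ and $u_2=-\ln t$. The logarithm of the margin (1) is $\phi(u_1-u_2)+u_2$. This is convex, and it is nondecreasing in both arguments because $0\le\phi'\le\frac12$. Now apply (G3). ∎

One may merge the two occurrences of $F(0,0)$ in Eq. (2) before applying its margin. Its coefficient is then $(1+r^{-1}+r^{-2})/(\nu_A\nu_B)$, and nothing changes.

The factor $1-h(E)$ is convex in $E$, which is the wrong curvature for a maximization. In logarithmic variables the curvature is reversed.

**Lemma 2.** Let $Y$ be log-concave and let $E,C$ be log-convex on a convex set. The subset where $E<\frac12$ and $Y[1-h(E)]>C$ is convex, and $Y[1-h(E)]-C$ is log-concave on it.

*Proof.* With $q=1-2E$ we have $(\ln2)[1-h(E)]=g(q):=\int_0^q\operatorname{artanh}u\,du$. Therefore
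$$\frac{d\ln g}{d\ln E}=-\frac{(1-q)\operatorname{artanh}q}{g(q)}.$$
The numerator and the denominator of the fraction vanish at $q=0$. The ratio of their derivatives is
$$\frac1{(1+q)\operatorname{artanh}q}-1,$$
which decreases on $(0,1)$. By the monotone form of l'Hôpital's rule, the fraction decreases in $q$, so it increases in $E$. Thus $\ln[1-h(E)]$ is concave and decreasing in $\ln E$.

It follows that $K=Y[1-h(E)]$ is log-concave on $\{E<\frac12\}$. Finally $K-C=K(1-C/K)$, and (G2) applies to $C/K$. ∎

### C. Error Correction

Let $e_*=1/150$. We split the signal counts into a part $U$ with error rate $e_*$ and a part $W$ with error rate $\frac12$:
$$U=\frac{F^Z-2G^Z}{1-2e_*},\qquad W=\frac{2(G^Z-e_*F^Z)}{1-2e_*}.$$
Then
$$F^Zh(G^Z/F^Z)=\Lambda(U,W):=(U+W)\,h\Big(\frac{e_*U+W/2}{U+W}\Big).$$
We call a channel *regular* if $U$ and $W$ are positive and log-convex in $(\ln s_A,\ln s_B)$. By (G1), this holds if all Z-basis photon-number error rates lie in $[e_*,\frac12]$ and do not all equal the same endpoint.

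**Lemma 3.** The function $\ln\Lambda(e^{u_1},e^{u_2})$ is convex and increasing. Hence $C$ is log-convex for every regular channel.

*Proof.* We measure entropy in nats. Let $E\in(e_*,\frac12)$ be the argument of $h$, and put $z=\ln\frac{1-E}E$ and $m=-\frac1E\ln(1-E)$. Differentiation gives
$$\Lambda=(U+W)E(m+z),\quad \Lambda_U=mE+e_*z,\quad \Lambda_W=mE+\frac z2,\quad \Lambda_{UW}=\frac{(E-e_*)(\frac12-E)}{E(1-E)(U+W)}.$$
So $\Lambda$ is increasing. It is homogeneous of degree one, so each row of the Hessian of $\ln\Lambda(e^{u_1},e^{u_2})$ sums to zero. The Hessian is therefore positive semidefinite exactly when its off-diagonal entry is nonpositive. This is the condition $\Lambda\Lambda_{UW}\le\Lambda_U\Lambda_W$, or
$$(E-e_*)(1-2E)(m+z)\le(1-E)(mE+e_*z)(z+2mE). \tag{7}$$

Since $E>e_*$, the right side divided by $m+z$ increases with $m$. Since $m\ge1+E/2$, it suffices to prove (7) with $m=1+E/2$. Rearranged, it reads
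$$E\big[(1-2E)(m+z)-(1-E)m(z+2mE)\big]\le e_*\big[(1-E)z(z+2mE)+(1-2E)(m+z)\big].$$
The left bracket equals $1-\frac72E-E^2+\frac32E^3+\frac12E^4-\frac12zE(3-E)$, which is at most $1-Ew$. The right bracket is at least its value $J$ at $m=1$. Here
$$w=\tfrac72+\tfrac12z(3-E),\qquad J=(1-E)z^2+(1-2E^2)z+1-2E.$$
Both $w$ and $J$ are positive and decreasing on $(0,\frac12)$. It remains to show that $E(1-Ew)\le J/150$.

For $E\ge\frac15$ the left side is nonpositive, because $w(\frac14)>5$, $w(\frac13)>4$ and $w>3$. For $E\le\frac15$ we use four intervals, bounding $w$ and $J$ by their values at the right endpoint.

| Interval | $w\ge$ | $J\ge$ | $E(1-Ew)\le$ | $J/150\ge$ |
|---|---|---|---|---|
| $(0,0.12]$ | 6.36 | 6.18 | 0.0394 | 0.0412 |
| $[0.12,0.14]$ | 6.09 | 5.29 | 0.0324 | 0.0352 |
| $[0.14,0.16]$ | 5.85 | 4.56 | 0.0254 | 0.0304 |
| $[0.16,0.20]$ | 5.44 | 3.41 | 0.0208 | 0.0227 |

The first row uses the maximum $1/(4w)$ of the parabola. The others use its value at the left endpoint. This proves (7), and the claim about $C$ follows from (G3). ∎

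By the *standard model* we mean that of Ma, Fung and Razavi [19]. The two arms have transmittances $\eta_A,\eta_B$, including detector efficiency. They feed a fixed Bell measurement whose four threshold detectors each have dark count probability $Y_0$. Misalignment flips the sifted bit with probability $e_d$. With $\alpha=\eta_As_A/2$ and $\beta=\eta_Bs_B/2$, the Z-basis formulas of Ref. [19] become
$$F^Z=\Pi\,(q_C+q_E),\qquad G^Z=\Pi\,[e_dq_C+(1-e_d)q_E],$$
where $I_0$ is the modified Bessel function and
$$\Pi=2(1-Y_0)^2e^{(1-\eta_A)s_A+(1-\eta_B)s_B},$$
$$q_C=(e^\alpha-1+Y_0)(e^\beta-1+Y_0),\qquad q_E=Y_0\big[e^{\alpha+\beta}I_0(2\sqrt{\alpha\beta})-1+Y_0\big].$$

**Lemma 4.** The standard model is regular for all $\eta_A,\eta_B\in(0,1]$, $0<Y_0\le10^{-4}$ and $e_*\le e_d<\frac12$.

This range contains all values of $Y_0$ and $e_d$ tabulated in the preprint version of Ref. [5].

*Proof.* The factor $\Pi$ is log-convex, and $q_C,q_E$ have nonnegative Taylor coefficients. Hence
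$$W\propto\Pi\,[(e_d-e_*)q_C+(1-e_d-e_*)q_E]$$
is log-convex. Next, $U\propto\Pi\,(1-2e_d)(q_C-q_E)$. By Vandermonde's identity,
$$\frac{q_C-q_E}{\alpha\beta}=\sum_{n,m\ge1}b_{nm}\alpha^{n-1}\beta^{m-1},\qquad b_{nm}=\frac{1-Y_0\binom{n+m}n}{n!\,m!}. \tag{8}$$
A coefficient can be negative only if $j=n+m\ge16$, because $\binom{15}7<10^4$. In that case $|b_{nm}|\le Y_0\binom jn^2/j!$. Using $\sum_n\binom jn^2\le4^j$, we get
$$\tau:=\sum_{b_{nm}<0}|b_{nm}|\,j^2\,2^{3-j}\le8Y_0\sum_{j\ge16}\frac{j^22^j}{j!}<10^{-9}.$$

Let $g$ consist of $b_{11}+b_{21}\alpha+b_{12}\beta$ and all negative terms of (8). The remaining terms are nonnegative monomials, so it suffices to show that $g$ is log-convex.

Differentiate along a direction $(\xi,\chi)$ in $(\ln\alpha,\ln\beta)$, and put $X=\alpha\xi^2+\beta\chi^2$. Since $\alpha,\beta\le\frac12$, we have $\alpha^{n-1}\beta^{m-1}\le2^{3-j}\alpha$ whenever $n\ge2$, and likewise for $\beta$. The negative terms therefore contribute at most $\tau$, $\tau(\alpha|\xi|+\beta|\chi|)$ and $\tau X$ in absolute value to $g$, $g'$ and $g''$. With $b_{11}=1-2Y_0$ and $b_{21}=b_{12}=(1-3Y_0)/2$, this gives
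$$g\ge0.99,\qquad g''\ge0.49X,\qquad|g'|\le0.51(\alpha|\xi|+\beta|\chi|)\le0.51\sqrt X.$$
Hence $gg''\ge g'^2$. ∎

### D. Design of the Predictor

We first need to know how the rate responds to small errors in $A,B,D,C$. For real $\sigma$, define
$$R_\sigma=e^{-\sigma}A\,\Psi(e^\sigma B,e^\sigma D,e^\sigma C).$$
This is nonincreasing in $\sigma$.

**Lemma 5.** For $\delta\ge0$, we have $R_\delta\ge R-\delta A$ and $R_{-\delta}\le R+\delta e^\delta A$.

*Proof.* We claim that $\Psi(e^\delta B,e^\delta D,e^\delta C)\ge1-e^\delta(1-\Psi)$. This is trivial if $\Psi=0$ or $e^\delta B\ge1$. Otherwise write
$$1-\Psi=B+\varphi(1-B,D)+C,\qquad\varphi(Y,D)=Y\,h(\min\{D/Y,\tfrac12\}).$$
The function $\varphi$ is homogeneous of degree one and nondecreasing in both arguments. So $\varphi(1-e^\delta B,e^\delta D)\le e^\delta\varphi(1-B,D)$, which proves the claim.

It follows that $R_\delta\ge A(\Psi-1+e^{-\delta})\ge R-\delta A$. Applying this to $(e^\delta A,e^{-\delta}B,e^{-\delta}D,e^{-\delta}C)$ gives the second inequality. ∎

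Now let the channel vary within the range of Lemma 4, with $\eta_A,\eta_B<1$ and $e_d>e_*$. Put $o_A=(1-\eta_A)/\eta_A$, and likewise $o_B$. The inputs of the predictor are
$$x=\big(\ln o_A,\ \ln o_B,\ \ln Y_0,\ \ln(e_d-e_*),\ \ln N\big)\in\mathbb R^k,$$
with $k=5$, or $k=4$ in the symmetric case.

In the output $y$, we replace each intensity $a$ by the intensity $\tilde a=\eta a$ that reaches the detectors. For fixed $x$ this only translates $y$. Since $a=\tilde a(1+o)$ is log-convex in $(x,y)$, the admissible pairs $(x,y)$ form a convex set.

Take a grid of step $\ell$ in $x$, and store an admissible vector $y_v$ at each grid point $v$. An input in the cell $v+[0,\ell]^k$ is a convex combination of the corners of that cell. The predictor returns the same combination of the stored vectors:
$$x=\sum_{z\in\{0,1\}^k}\lambda_z(v+\ell z)\quad\longmapsto\quad y_{\rm pred}(x)=\sum_z\lambda_z\,y_{v+\ell z}. \tag{9}$$

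In these coordinates, only a few slowly varying factors obstruct joint concavity in $(x,y)$. One of them is [19]
$$Z=\frac{Y_{11}}{\eta_A\eta_B}=(1-Y_0)^2\big[\tfrac12+(1+2o_A+2o_B)Y_0+4o_Ao_BY_0^2\big].$$
For a positive function $g(x)$, let $\operatorname{rem}_vg$ be the absolute difference between $\ln g$ and its first-order Taylor polynomial at $v$. We take all blocks $v+[-\ell,\ell]^k$ in use to lie in the above range, and define
$$\delta=2\max_v\ \max_{x\in v+[-\ell,\ell]^k}\Big\{\operatorname{rem}_vZ+\max_g\operatorname{rem}_vg+6\,|Y_0(x)-Y_0(v)|\Big\}, \tag{10}$$
where $g$ runs over $1-e_d$, $1-2e_d$ and $1-e_d-e_*$. On a compact region $\delta=O(\ell^2+\bar Y_0\ell)$, where $\bar Y_0\le10^{-4}$ is the largest dark count probability.

**Lemma 6.** On each block there are functions $\hat A,\hat B,\hat D,\hat C$ within a factor $e^{\pm\delta/2}$ of $A,B,D,C$, such that $\hat A$ is log-concave and $\hat B,\hat D,\hat C$ are log-convex jointly in $(x,y)$.

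*Proof.* Condition on the number $l$ of detectors that have a dark count. Since $a-\tilde a=\tilde a\,o_A$,
$$F=e^{\tilde ao_A+\tilde bo_B}\sum_{l=0}^4Y_0^l(1-Y_0)^{4-l}\,[G_l+K_l],$$
$$G=e^{\tilde ao_A+\tilde bo_B}\sum_{l=0}^4Y_0^l(1-Y_0)^{4-l}\,[(1-e_d)G_l+e_dK_l].$$
Here $G_l$ and $K_l$ describe wrong and correct bits before the flip. They are power series in $(\tilde a,\tilde b)$ with nonnegative coefficients that do not depend on $x$.

Equations (5) and (6) and the definitions of $A$ and $C$ keep their form if we replace each monomial in the intensities by the same monomial in the arriving intensities, and $Y_{nm}$ by $Y_{nm}/(\eta_A^n\eta_B^m)$. In particular $Y_{11}$ becomes $Z$. The factors $e^{-s_A-s_B}$ and $t$ are jointly log-concave, and $e_d=e_*+(e_d-e_*)$ is log-convex.

Now make two substitutions.

1. Replace the logarithms of $Z$, $1-e_d$, $1-2e_d$ and $1-e_d-e_*$ by their first-order Taylor polynomials at $v$.
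2. Freeze $Y_0$ at its value at $v$ in the remaining factors $1-Y_0$ and in $q_C-q_E$.

Every rescaled yield is then log-convex in $x$. The proofs of Lemmas 1, 3 and 4 therefore apply jointly in $(x,y)$. Call the resulting functions $\hat A,\hat B,\hat D,\hat C$.

It remains to bound the error. Let $q_0=(e^\alpha-1)(e^\beta-1)$. From Eq. (8) and $\binom{n+m}n\le2^{n+m-1}$,
$$|\partial_{Y_0}(q_C-q_E)|\le\tfrac12(e^{2\alpha}-1)(e^{2\beta}-1)\le3.51\,q_0,$$
and so $q_C-q_E\ge(1-3.51Y_0)q_0$. Substitution 2 thus changes the logarithm of $U$, of $W$ and of each yield by at most $6|Y_0(x)-Y_0(v)|$. Substitution 1 adds at most $\max_g\operatorname{rem}_vg$.

Positive sums, margins and $\Lambda$ do not enlarge such a relative error. The single overall factor of $Z$ adds $\operatorname{rem}_vZ$. By Eq. (10), the total is at most $\delta/2$. ∎

## III. Analytical Results

### A. Concavity of the Key Rate

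**Theorem 1.**

(i) For a regular channel, the set of admissible $y$ with $R>0$ is convex, and $\ln R$ is concave on it.

(ii) For an arbitrary channel, $R=\max_{0<\theta<1}R^\theta$, where each $R^\theta$ has the properties in (i). Let $E=G^Z/F^Z$. If $\ln\frac\theta{1-\theta}$ and $\ln\frac E{1-E}$ differ by at most $\zeta\le1$, then $R^\theta\ge R-A\zeta^2/2$.

*Proof.* (i) By Lemmas 1 and 3, $B,D,C$ are log-convex. On $\{B<1\}$, the function $1-B$ is log-concave and $D/(1-B)$ is log-convex. Apply Lemma 2 and multiply by $A$.

(ii) Define $R^\theta$ by replacing $F^Zh(E)$ in Eq. (3) with the cross entropy
$$G^Z\log_2\frac1\theta+(F^Z-G^Z)\log_2\frac1{1-\theta}.$$
Its minimum over $\theta$ is $F^Zh(E)$, attained at $\theta=E$. For fixed $\theta$ it is a power series with nonnegative coefficients, so the proof of (i) applies.

Per count and in nats, its second derivative in $\ln\frac\theta{1-\theta}$ is $\theta(1-\theta)\le e^\zeta E(1-E)$. Also $h(E)\ge4E(1-E)$. The replacement therefore increases $C$ by a fraction at most $e\zeta^2/(8\ln2)<\zeta^2/2$. Finally, $C<1$ whenever $R>0$. ∎

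Each set $\{R\ge R_0\}$ with $R_0>0$ is compact. Indeed, $R\le P_{s_A}P_{s_B}s_As_B$ keeps the signal parameters away from zero. Every margin is at least a constant times $t^{-1/2}$. So $B<1$ and Eq. (5) keep $\nu_A$, $\nu_B$, $r-1$ and the decoy probabilities away from zero. We may therefore search within a compact convex body $\mathcal K$ of admissible points that contains a maximizer.

**Corollary.** For a regular channel, the following hold.

1. Every local maximum with $R>0$ is global. So is every interior stationary point with $R>0$.
2. If the rate is symmetric under exchange of Alice and Bob, equal parameters are optimal.
3. Any $y$ with $R(y)>0$, however it was obtained, satisfies
$$\frac{R(y)}{R_{\max}}\ge\exp\Big[-\max_{y'\in\mathcal K}\nabla\ln R(y)\cdot(y'-y)\Big]. \tag{11}$$

*Proof.* Items 1 and 3 are standard properties of a differentiable concave function. For item 2, average a maximizer with its mirror image. ∎

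Lemma 2 gives the same concavity in two further settings.

*Corrections in the key basis.* Let $t_s=NA/Y_{11}$, which is log-concave. One may replace $Y^L$ by $Y^L(1-\gamma/\sqrt{t_sY^L})$, which is log-concave by (G2). One may replace $T^U$ by $T^U+\Delta(t_sT^U)/t_s$, which is log-convex as in Lemma 1. One may also subtract a fixed number of bits from the key, since this adds a multiple of $1/t_s$ to $C$.

*BB84 with key from the signal intensity.* Take the parameters $(\mu,\nu,P_\mu,P_\nu,P_X)$, with $\mu=r\nu$ and key basis X. Before margins, the vacuum+weak bounds [1] are
$$Y^L=\frac{r[F(\nu)-F(0)]-r^{-1}[F(\mu)-F(0)]}{(r-1)\nu},\qquad T^U=\frac{G(\nu)-G(0)}\nu.$$
The proof of Lemma 1 applies in each basis with $c_j=Y_{j+1}\nu^j/(j+1)!$. The extra factors $P_X^2$ and $(1-P_X)^2$ in $t$ are log-concave. Hence Theorem 1 holds for
$$R=P_X^2P_\mu e^{-\mu}\big\{\mu Y_X^L[1-h(T_Z^U/Y_Z^L)]-f_eF(\mu)\,h(G(\mu)/F(\mu))\big\}.$$
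In the usual BB84 model each photon-number error rate lies between $e_d$ and $\frac12$, so the channel is regular for $e_*\le e_d<\frac12$.

### B. Global Search

We return to the MDI rate (3). Let $y^*\in\mathcal K$ be a maximizer with $R(y^*)>0$, and let $\Psi_*$ be the value of $\Psi$ there. Let $M\ge1$ bound the difference between the maximum and the minimum on $\mathcal K$ of each of $\ln A,\ln B,\ln D,\ln C$. Let $\mathcal K$ lie in an ellipsoid of volume $\rho^d\operatorname{vol}\mathcal K$.

**Theorem 2.** For a regular channel and $0<\varepsilon<1$, the ellipsoid method has visited a point with $R\ge(1-\varepsilon)R_{\max}$ once the number of steps exceeds
$$2d(d+1)\ln\frac{\rho M}{\varepsilon\Psi_*}. \tag{12}$$
Each step evaluates the rate formula and its gradient at most once. No starting point with positive rate is needed.

*Proof.* A positive rate in $\mathcal K$ is characterized by three successive convex constraints:
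$$y\in\mathcal K,\qquad B+2D<1,\qquad \ln C-\ln\{(1-B)[1-h(D/(1-B))]\}<0.$$
If the current center violates one of them, cut with the first that it violates. This removes no point of $\mathcal K$ with $R>0$. Otherwise cut with $\nabla\ln R$, stopping if it vanishes. By Theorem 1, this removes only points whose rate is at most that of the center. Each central cut shrinks the volume by at least the factor $e^{-1/(2(d+1))}$ [15].

Put $\lambda=\varepsilon\Psi_*/M$ and $\mathcal K'=y^*+\lambda(\mathcal K-y^*)$. By convexity, on $\mathcal K'$ the functions $\ln B,\ln D,\ln C$ and $-\ln A$ exceed their values at $y^*$ by at most $\lambda M$. For $y\in\mathcal K'$, Lemma 5 gives
$$R(y)\ge R_{\lambda M}(y^*)\ge R_{\max}-\lambda MA(y^*)=(1-\varepsilon)R_{\max}.$$
After the stated number of steps, the ellipsoid has smaller volume than $\mathcal K'$. Some point of $\mathcal K'$ has therefore been removed. The center that removed it had a rate at least as large. ∎

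For an arbitrary channel, run the method on $R^\theta$ for a grid of values of $\ln\frac\theta{1-\theta}$ that covers the signal error rates on $\mathcal K$. By Theorem 1(ii), a spacing of $2\sqrt{\varepsilon\Psi_*}$ costs at most a further fraction $\varepsilon/2$ of $R_{\max}$. Thus only one variable ever needs to be scanned.

### C. Accuracy of the Predictor

With $\delta$ from Eq. (10), compute two numbers at each grid point:
$$V^-(v)=\ln R_\delta(v,y_v),\qquad V^+(v)\ge\ln\max_yR_{-\delta}(v,y).$$
The first is a single evaluation. The second can be obtained by applying Eq. (11) or Theorem 2 to $R_{-\delta}$, which has the same form as $R$. Then take the largest second difference at $v$:
$$\Gamma_v=\max_{z\in\{0,1\}^k}\big[2V^+(v)-V^-(v+\ell z)-V^-(v-\ell z)\big]. \tag{13}$$

**Theorem 3.** Consider the standard model in the range of Section II D.

(i) If $\Gamma_v$ is finite, then for every $x\in v+[0,\ell]^k$ the prediction (9) is admissible and
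$$R\big(x,y_{\rm pred}(x)\big)\ge e^{-\Gamma_v}R_{\max}(x).$$

(ii) Fix a compact region of inputs on which $R_{\max}>0$. Suppose each $y_v$ maximizes $\ln R$ to within $\ell^2$, and each $V^+(v)$ is tight to within $\ell^2$. Then $\Gamma_v=O(\ell^2+\bar Y_0\ell)$ as $\ell\to0$, uniformly over the cells that meet the region.

In particular, every accuracy $1-\varepsilon$ can be certified on the whole region. For $\varepsilon\ge\bar Y_0^2$, a table of $O(\varepsilon^{-k/2})$ entries suffices, with a constant that depends on the region.

*Proof.* (i) Admissibility follows because the admissible pairs form a convex set. Define $\hat R_\sigma$ from the functions of Lemma 6. By Lemma 2, it is log-concave jointly in $(x,y,\sigma)$ on the convex set where it is positive. By monotonicity of $\Psi$,
$$R_{\sigma+\delta/2}\le\hat R_\sigma\le R_{\sigma-\delta/2}.$$
These two facts give a lower bound on the predicted rate:
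$$\ln R(x,y_{\rm pred})\ge\ln\hat R_{\delta/2}(x,y_{\rm pred})\ge\sum_z\lambda_zV^-(v+\ell z). \tag{14}$$

To bound the optimum from above, reflect through $v$. Put $x'=2v-x=\sum_z\lambda_z(v-\ell z)$ and $y'=\sum_z\lambda_zy_{v-\ell z}$. As in Eq. (14),
$$\ln\hat R_{\delta/2}(x',y')\ge\sum_z\lambda_zV^-(v-\ell z).$$
Let $y^*$ be a maximizer at $x$. The midpoint of $(x,y^*,-\delta/2)$ and $(x',y',\delta/2)$ is $(v,\frac{y^*+y'}2,0)$. Therefore
$$\ln R_{\max}(x)+\sum_z\lambda_zV^-(v-\ell z)\le\ln\hat R_{-\delta/2}(x,y^*)+\ln\hat R_{\delta/2}(x',y')\le2\ln\hat R_0\big(v,\tfrac{y^*+y'}2\big)\le2V^+(v).$$
Together with Eq. (14), this gives $\ln R_{\max}(x)-\ln R(x,y_{\rm pred})\le\Gamma_v$.

(ii) The function $R_{\max}$ is a supremum of continuous functions, hence lower semicontinuous. It is therefore at least some $R_0>0$ on a compact neighborhood of the region. Write $V=\ln R_{\max}$. Lemma 5 and $A\le1$ give $|V^\pm-V|=O(\delta+\ell^2)$ at the grid points.

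By the compactness argument of Section III A, the maximizers over this neighborhood lie in a single compact set on which $R\ge R_0$. Near that set, $\ln R$ has bounded second derivatives in $x$ at fixed source settings. Using the optimal source settings of $v$ at both $v+\ell z$ and $v-\ell z$, we obtain
$$V(v+\ell z)+V(v-\ell z)\ge2V(v)-O(\ell^2).$$
Hence $\Gamma_v=O(\ell^2+\delta)=O(\ell^2+\bar Y_0\ell)$. ∎

## IV. Applications and Operation Counts

We now apply the theorems to the two use cases identified in Ref. [5]. The figures below are counts of operations, not measured running times.

**1. Real-time optimization on low-power devices.** Sort the fractional coordinates of $x$ within its cell as $f_1\ge\dots\ge f_k$. In Eq. (9), use the weights $1-f_1,\ f_1-f_2,\ \dots,\ f_k$ on the corners reached from $v$ by raising the coordinates in that order. Only $k+1$ stored vectors are read.

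The interpolation then takes $(k+1)d$ multiply-adds, whatever the value of $\varepsilon$. This is 30 for the 4-intensity protocol and 66 for the 7-intensity protocol. Converting inputs and outputs adds $k$ logarithms, $d$ exponentials and $O(k+d)$ arithmetic. By comparison, the 4-intensity network of Ref. [5] takes $4\cdot400+400\cdot200+200\cdot6=82{,}800$ multiply-adds.

An existing learned model can also be reused. Theorem 3(i) allows any admissible stored vectors, so the model may fill the table. Alternatively, Eq. (11) bounds the loss of each of its predictions at the cost of one gradient and one linear maximization.

**2. Quantum networks.** The two arm losses are separate inputs, so one table serves every pair of users whose link lies in the tabulated region. The guarantee is deterministic and holds for all pairs at once, however many there are.

A link outside the table can be handled by Theorem 2 with no training. For example, if $d=6$ and $\rho M/\Psi_*\le10^5$, then 1741 steps guarantee 99.99% of the global optimum. The cost grows only as $\ln(1/\Psi_*)$ near the maximum distance.

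## V. Conclusion and Discussions

We have shown that finite-size parameter optimization for the 4-intensity and 7-intensity protocols is a convex problem in logarithmic variables for regular channels, including the standard model. For any other channel it is a one-parameter family of convex problems. This justifies local search in the regular case, gives a global search with an explicit step count, and gives a predictor whose accuracy is proved over a continuum of inputs.

The results have the following limits.

- "Global" refers to the rate (3) over the admissible parameters, with locked decoy ratios. Locking is proved optimal in Ref. [4] only in the asymptotic limit.
- We do not cover joint fluctuation bounds [17], which give higher rates and for which several maxima have been reported [4,11]. Nor do we cover BB84 analyses that draw key from all intensities [20,21]. These include the BB84 example of Ref. [5], where non-convexity was observed.
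- We do not clip negative lower confidence limits to zero. Clipping replaces a margin by the smaller of two log-convex functions, so the rate becomes a maximum of finitely many functions of the kind treated here.
- Regularity and Theorem 3 are verified for the MDI model of Ref. [19]. For other models, such as misalignment by polarization rotation, we prove only Theorem 1(ii) and the resulting global search.
- We have not built a table. Its size must be found from Eq. (13). It grows as the region approaches zero key rate and may exceed the memory of a small neural network.

A natural next step is to determine how many variables must be fixed before the tighter analyses [17,21] become log-concave. If that number is small, the same methods would give global guarantees for them too.
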